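\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\opt}{opt}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Connectivity-preserving minimum cuts in quasi-polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the connectivity-preserving cut problem, we are given an undirected graph
with edge weights, a set of $k$ terminals, and one further vertex $t$. The goal
is to delete edges of minimum total weight so that the terminals are separated
from $t$ but stay connected to each other. The complexity of this problem has
been open since the work of Duan and Xu, even for two terminals and unit
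weights. The best known approximation factor for two terminals is $O(\sqrt n)$.

We solve the problem exactly in time $n^{O(k\log^4W+k^2\log^2W)}$, where $W$ is
the total weight. For fixed $k$ and polynomially bounded weights, the problem is
therefore not NP-hard, unless all of NP can be solved in quasi-polynomial time.
For arbitrary weights and fixed $k$, we obtain a $(1+\epsilon)$-approximation in
time quasi-polynomial in $n/\epsilon$, and an $O(\log n)$-approximation in
polynomial time. Whether an exact polynomial-time algorithm exists remains open.

Like Fulla, Uppman, and \v{Z}ivn\'y in their work on surjective
valued constraint satisfaction problems, we approximate the objective by a simpler
one, and then enumerate candidates. Our main
tool is a blocking theorem. If the cut around a set costs at most three times as
much as cutting off any path across the set, then all these paths meet a single
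minimum cut side that has a description of polylogarithmic length.
\end{abstract}

\section{Introduction}
\label{sec:intro}

An \emph{instance} of the \emph{Connectivity-Preserving Cut} (CPC) problem
consists of a connected undirected graph $G=(V,E)$ on $n$ vertices, edge weights
$w:E\to\Z_{\geq1}$, a vertex $t\in V$, and a set $S\subseteq V\setminus\{t\}$ of
$k\geq2$ \emph{terminals} that lie in one component of $G-t$. For disjoint
$X,Y\subseteq V$, let $w(X,Y)$ be the total weight of the edges between $X$ and
$Y$, and let
\begin{equation}
d(X)=w(X,V\setminus X)\,.
\end{equation}
A \emph{solution} is a set $X$ with $S\subseteq X\subseteq V\setminus\{t\}$ such
that $G[X]$ is connected. We seek a solution that minimises $d(X)$, and denote
the minimum by $\opt$. Equivalently, we delete edges of minimum total weight so
that $S$ lies in one component and $t$ in another.\footnote{Edges of weight zero
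can be accommodated by replacing $w$ with $Nw+1$ for a large enough $N$. For
exact solutions, $N=|E|+1$ suffices.} We write $W$ for the sum of all edge
weights. Note that $n\leq W+1$.

Without the requirement that $G[X]$ be connected, this is the minimum cut
problem. The requirement can raise the optimum by an arbitrary factor. For
example, let $S=\{a,b\}$, and let $G$ be a star whose centre is joined to $a$
and $b$ by edges of weight $1$ and to $t$ by an edge of weight $M$. The cut
around $S$ has weight $2$, but the only solution has value $M$.

The CPC problem was studied by Duan and Xu~\cite{DX14}, who solved the case
$k=2$ in planar graphs and left its complexity in general graphs open. It is the
special case of the \emph{Two-Sets Cut-Uncut} problem~\cite{BDFGK24,BFHS24} in
which one of the two sets is a single vertex. For $k=2$, Duan~\cite{Duan26a}
recently gave a polynomial-time $O(\sqrt n)$-approximation. As far as we know,
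this is the best guarantee to date, and no subexponential exact algorithm was
known in general graphs.

\subsection*{Contributions}

\paragraph{Exact solvability}
Our main result is a deterministic algorithm for the CPC problem that runs in
quasi-polynomial time whenever $k$ is fixed and the weights are polynomially
bounded (Theorem~\ref{thmExact}). For two terminals and unit weights, it takes
time $2^{O(\log^5n)}$. Under a standard assumption, this answers the question of
NP-hardness in the negative (Corollary~\ref{corNotHard}). We do not obtain
polynomial time, and the exact algorithm is not quasi-polynomial for
exponentially large weights.

\paragraph{Approximability}
For arbitrary weights, we give a $(1+\epsilon)$-approximation whose running time
is quasi-polynomial in both $n$ and $1/\epsilon$ for fixed $k$
(Theorem~\ref{thmScheme}). In polynomial time, we achieve the factor
$O(k\log n)$ (Theorem~\ref{thmApprox}). For $k=2$, this improves on the factor
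$O(\sqrt n)$ of~\cite{Duan26a}.

\paragraph{Near-optimal cuts}
The broad idea of approximating and then enumerating is suggested by the work of Fulla, Uppman, and \v{Z}ivn\'y on Boolean
surjective valued constraint satisfaction problems~\cite{FUZ18}. They
approximate the objective by a cut-like function within a factor $\alpha$, and
then enumerate the $\alpha$-optimal solutions of that function. The enumeration
has two cases. If all cuts are heavy, a counting bound applies. If some cut is
light, the problem is split along it at a small additive loss.

The example above shows that an optimal CPC solution need not be a near-minimum
cut, so we argue locally. Let $f(K)$ be the minimum weight of a cut
that separates a set $K$ from $t$. We fix a family of polynomially many paths,
called \emph{pieces}, such that summing $f$ over the pieces of a route
approximates the objective within $O(\log n)$ for each terminal. An optimal
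solution then contains regularly spaced regions with the following property: the
cut around the region weighs at most $3f(P)$ for every path $P$ across it.

For such a region, we show that polylogarithmically many pieces generate a
minimum cut side that meets every path across it (Theorem~\ref{thmBlocking}).
The two steps of the proof resemble the two cases of~\cite{FUZ18}. A counting bound deals with the
heavy pieces. Once they are gone, the region has a light cut, and we split along
it. The resulting sets make the objective exactly additive, so an optimal
solution can be found as a shortest path in a graph of quasi-polynomial size.

\subsection*{Related work}

The CPC problem is fixed-parameter tractable in the number of deleted
edges~\cite{CCHPP16}. Bentert et al.~\cite{BDFGK24} solved Two-Sets Cut-Uncut in
planar graphs in randomised polynomial time for any fixed number of terminals.
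They also showed that, in general graphs, it is W[1]-hard in the number of
terminals even when one set is a single vertex. Some dependence on $k$ in the
exponent is thus to be expected. The variants of the CPC problem with vertex
deletion~\cite{DX14} and with directed edges~\cite{Duan26b} are NP-hard already
for two terminals.

The reformulation of the problem in terms of $f$ appears in Duan's
work~\cite{Duan26a,Duan26b}. The only result that we use as a black box, apart
from basic facts on flows, is R\"acke's theorem on oblivious
routing~\cite{Raecke08} together with the algorithm of~\cite{ACFKR04}. Several
steps adapt known arguments. The uncrossing in Lemma~\ref{lmIndependent} is of
the kind used for $k$-cuts by Goldschmidt and Hochbaum~\cite{GH94} and by
Chandrasekaran and Chekuri~\cite{CC22}. Lemma~\ref{lmHitting} is a sampling
argument in the style of Clarkson~\cite{Clarkson95}. In
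Section~\ref{secAlgorithms}, we use a layering partition~\cite{CD00} and ball
growing~\cite{LR99}.

\section{Preliminaries}

Throughout the paper we fix an instance $(G,w,S,t)$ and let
$\Lambda=\lceil\log_2(W+1)\rceil$, so that $\Lambda\geq\log_2n$. A set of
vertices is \emph{connected} if it induces a connected subgraph. We identify a
path with its vertex set, and we allow paths with a single vertex. An
\emph{$A$--$B$ path in $Y$} is a path of $G[Y]$ that starts in $A$ and ends
in~$B$.

\subsection{Cuts and closures}

For all $X,Y\subseteq V$, the cut function satisfies
\begin{equation}
\label{eqSubmodular}
d(X)+d(Y)=d(X\cap Y)+d(X\cup Y)+2w(X\setminus Y,Y\setminus X)\,.
\end{equation}
Since $G$ is connected, $d(X)\geq1$ whenever $\emptyset\neq X\neq V$.

\begin{definition}
For $K\subseteq V\setminus\{t\}$, let
\begin{equation}
f(K)=\min\{d(Z)\mid K\subseteq Z\subseteq V\setminus\{t\}\}\,.
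\end{equation}
By~\eqref{eqSubmodular}, the minimisers are closed under union. The largest one
is the \emph{closure} of $K$, denoted by $\cl(K)$. We call $K$ \emph{closed} if
$\cl(K)=K$.
\end{definition}

Both $f(K)$ and $\cl(K)$ can be found by one maximum flow computation. Note that
$\cl(\emptyset)=\emptyset$, and that $f(K)\geq1$ for non-empty $K$.

\begin{lemma}
\label{lmClosure}
The following statements hold for subsets $K,K'$ of $V\setminus\{t\}$.
\begin{enumerate}
\item[(a)] The function $f$ is increasing and submodular. In particular,
$f(K\cup K')\leq f(K)+f(K')$.
\item[(b)] The set $\cl(K)$ is closed. If $K\subseteq K'$, then
$\cl(K)\subseteq\cl(K')$.
\item[(c)] If $K$ is connected, then so is $\cl(K)$.
\item[(d)] If $Y\subseteq V\setminus\{t\}$ is disjoint from $Z=\cl(K)$, then
$d(Y)\leq2w(Y,V\setminus(Y\cup Z))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z=\cl(K)$ and $Z'=\cl(K')$. Clearly $f$ is increasing, and
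\eqref{eqSubmodular} gives
\[
f(K)+f(K')\geq d(Z\cap Z')+d(Z\cup Z')\geq f(K\cap K')+f(K\cup K')\,.
\]
This proves~(a). Every minimiser for $Z$ is also a minimiser for $K$, so $Z$ is
closed. If $K\subseteq K'$, then $d(Z\cap Z')\geq d(Z)$, and hence
$d(Z\cup Z')\leq d(Z')$. Thus $Z\subseteq Z'$, which proves~(b). Every component
of $G[Z]$ meets $K$, as otherwise removing it would decrease $d(Z)$. This
proves~(c). Finally, $d(Z\cup Y)\geq d(Z)$ is equivalent to
$w(Y,Z)\leq w(Y,V\setminus(Y\cup Z))$, and the two sides add up to $d(Y)$. This
proves~(d).
\end{proof}

\begin{lemma}
\label{lmReformulation}
If $P$ is connected and $S\subseteq P\subseteq V\setminus\{t\}$, then $\cl(P)$
is a solution of value $f(P)$. Consequently, $f(P)\geq\opt$ for every such $P$,
and some optimal solution is closed.
\end{lemma}

\begin{proof}
The first claim is Lemma~\ref{lmClosure}(c). The closure of an optimal solution
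is thus an optimal solution, and it is closed by Lemma~\ref{lmClosure}(b).
\end{proof}

The next lemma gives a condition under which the submodular inequality for $f$
is tight.

\begin{lemma}
\label{lmAdditive}
Let $X$ be closed and $K,K_1,K_2\subseteq X$. If every $K_1$--$K_2$ path in $X$
meets $\cl(K)$, then
\begin{equation}
f(K\cup K_1\cup K_2)-f(K\cup K_1)=f(K\cup K_2)-f(K)\,.
\end{equation}
\end{lemma}

\begin{proof}
The inequality ``$\leq$'' follows from Lemma~\ref{lmClosure}(a). Let $Z=\cl(K)$
and $Z'=\cl(K\cup K_1\cup K_2)$, so that $Z\subseteq Z'\subseteq X$. Let $U_1$
be the union of the components of $G[X\setminus Z]$ that meet $K_1$, and let
$U_2$ be the union of the others. For $i\in\{1,2\}$, the set
$Z_i=Z\cup(Z'\cap U_i)$ contains $K\cup K_i$. No edge joins $U_1$ to $U_2$, so
\eqref{eqSubmodular} gives
\[
f(K\cup K_1)+f(K\cup K_2)\leq d(Z_1)+d(Z_2)=d(Z)+d(Z')
=f(K)+f(K\cup K_1\cup K_2)\,.\qedhere
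\]
\end{proof}

\subsection{Oblivious routing}

We regard the edge weights as capacities.

\begin{theorem}[\cite{Raecke08,ACFKR04}]
\label{thmRouting}
There is a deterministic polynomial-time algorithm that computes, for all
distinct $u,v\in V$, a unit flow $\pi_{uv}$ from $u$ to $v$ such that the
following holds for some integer $\alpha=O(\log n)$, $\alpha\geq1$. If demands
$(D_{uv})$ can be routed as a multicommodity flow within the capacities $w$,
then sending $D_{uv}$ units according to $\pi_{uv}$ for all $u,v$ puts a total
load of at most $\alpha\cdot w(e)$ on every edge~$e$.
\end{theorem}

We decompose each $\pi_{uv}$ into at most $|E|$ paths, which we call
\emph{routes}. Any cycles in the decomposition are discarded, as this only
decreases the loads.

\begin{definition}
A \emph{piece} is a path that avoids $t$ and is a single vertex, a single edge,
or a subpath of a route.
\end{definition}

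There are $n^{O(1)}$ pieces, and they can be listed in polynomial time.

\section{Results}
\label{secResults}

Section~\ref{ssecExact} states the main theorem, and Section~\ref{ssecApprox}
deals with approximation for arbitrary weights.

\subsection{Exact solvability}
\label{ssecExact}

\begin{theorem}
\label{thmExact}
The CPC problem can be solved deterministically in time
$n^{O(k\Lambda^4+k^2\Lambda^2)}$.
\end{theorem}

The proof is given in Section~\ref{ssecShortestPath}. We write QP for the class
of problems solvable in time $2^{(\log N)^{O(1)}}$ on inputs of length $N$.

\begin{corollary}
\label{corNotHard}
For any fixed $k$, the CPC problem with $k$ terminals and weights given in unary
is not NP-hard, unless $\mathrm{NP}\subseteq\mathrm{QP}$.
\end{corollary}

\begin{proof}
For unary weights, $\Lambda$ is logarithmic in the input length, and so the
problem is in QP. This class is closed under polynomial-time reductions.
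\end{proof}

In particular, NP-hardness would contradict the exponential time hypothesis.

\subsection{Approximability}
\label{ssecApprox}

\begin{theorem}
\label{thmScheme}
For any $\epsilon\in(0,1)$ and arbitrary weights, a solution of value at most
$(1+\epsilon)\cdot\opt$ can be found in time $n^{O(k^2\log^4(n/\epsilon))}$
times a polynomial in the input length.
\end{theorem}

\begin{proof}
Let $X$ be an optimal solution. By trying all edges, we may assume that we know
the largest weight $w^*$ of an edge leaving $X$. Then
$w^*\leq\opt\leq|E|w^*$. Let $\eta=\epsilon w^*/|E|$ and
\[
w'(e)=\left\lceil\min\{w(e),3|E|w^*\}/\eta\right\rceil\,.
\]
The new weights are polynomial in $n/\epsilon$. We use Theorem~\ref{thmExact} to
find a solution $X'$ that is optimal for the new cut function $d'$. It satisfies
\[
\eta\,d'(X')\leq\eta\,d'(X)\leq\opt+\eta|E|\leq(1+\epsilon)\opt<3|E|w^*\,.
\]
Hence no edge whose weight was capped leaves $X'$, and
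$d(X')\leq\eta\,d'(X')\leq(1+\epsilon)\opt$.
\end{proof}

\begin{theorem}
\label{thmApprox}
For arbitrary weights, a solution of value at most
$(k-1)(6\alpha+4)\cdot\opt=O(k\log n)\cdot\opt$ can be found in polynomial time.
\end{theorem}

This theorem is proved in Section~\ref{ssecLevels}.

\section{Blocking paths by closures}
\label{secBlocking}

The aim of this section is Theorem~\ref{thmBlocking}. Its two ingredients are a
source of light cuts (Section~\ref{ssecLight}) and a way to eliminate heavy
pieces (Section~\ref{ssecHeavy}). The terminals play no role here.

\subsection{Light cuts}
\label{ssecLight}

\begin{definition}
A \emph{grading} of a set $Y\subseteq V\setminus\{t\}$ is a function
$\ell:Y\to\Z$ such that $|\ell(u)-\ell(v)|\leq1$ whenever $u$ and $v$ lie on a
common piece contained in $Y$. Given a grading, we denote by $Y_j$,
$Y_{\leq j}$, and $Y_{\geq j}$ the sets of vertices of level $j$, at most $j$,
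and at least $j$. The \emph{mass} of level $j$ is $m_j=w(Y_j,V\setminus Y)$.
\end{definition}

The masses add up to $d(Y)$. Since edges are pieces, adjacent vertices of $Y$
have levels that differ by at most one.

\begin{lemma}
\label{lmLight}
Consider a grading of $Y$ and an integer $j$. Let $L$ minimise
$w(L,Y\setminus L)$ subject to $Y_{\leq j}\subseteq L\subseteq Y_{\leq j+1}$.
Then
\begin{equation}
w(L,Y\setminus L)\leq\alpha\cdot(m_{j-1}+m_j+m_{j+1})\,.
\end{equation}
\end{lemma}

\begin{proof}
If $Y_{\leq j}$ or $Y_{\geq j+2}$ is empty, the left-hand side is zero.
Otherwise, $G[Y]$ carries a flow of value $F=w(L,Y\setminus L)$ from
$Y_{\leq j}$ to $Y_{\geq j+2}$. We decompose it into paths and shorten each of
them so that it starts in $Y_j$ and ends in $Y_{j+2}$. This yields routable
demands $D_{uv}$, for $u\in Y_j$ and $v\in Y_{j+2}$, whose sum is $F$.

Now send these demands as in Theorem~\ref{thmRouting}, and consider a route from
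$u\in Y_j$ to $v\in Y_{j+2}$. Its longest initial segment inside $Y$ is a piece
containing $u$, and therefore lies in $N=Y_{j-1}\cup Y_j\cup Y_{j+1}$. This
segment does not reach $v$, so the next edge of the route goes from $N$ to
$V\setminus Y$. The total load on such edges is thus at least $F$, and it is at
most $\alpha\cdot w(N,V\setminus Y)$.
\end{proof}

\subsection{Heavy pieces}
\label{ssecHeavy}

We first prove a counting bound for sets that stay out of each other's closures.

\begin{lemma}
\label{lmIndependent}
Let $Q_1,\dots,Q_r\subseteq V\setminus\{t\}$ be such that each $Q_i$ is disjoint
from $Z_i=\cl\bigl(\bigcup_{j\neq i}Q_j\bigr)$. Then
\begin{equation}
\sum_{i=1}^rf(Q_i)\leq4f(Q_1\cup\dots\cup Q_r)\,.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $r\geq2$. Let $F=f(Q_1\cup\dots\cup Q_r)$, and let $T_h$ be
the set of vertices that lie in at least $h$ of the sets $Z_1,\dots,Z_r$.
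Consider an edge whose ends lie in $x$ and $y$ of these sets. It is cut by
exactly $|x-y|$ of the sets $T_h$, and by at least $|x-y|$ of the sets $Z_i$.
Hence
\[
\sum_{h=1}^rd(T_h)\leq\sum_{i=1}^rd(Z_i)\leq rF\,.
\]
For $h\leq r-1$, the set $T_h$ contains all of $Q_1,\dots,Q_r$ and avoids $t$,
so $d(T_h)\geq F$. It follows that $d(T_{r-1})\leq2F$.

Let $\Pi_i=\bigl(\bigcap_{j\neq i}Z_j\bigr)\setminus Z_i$. These sets are
pairwise disjoint, and $Q_i\subseteq\Pi_i\subseteq T_{r-1}$. A vertex outside
$\Pi_i\cup Z_i$ misses $Z_i$ and some other $Z_j$, so it lies outside $T_{r-1}$.
By Lemma~\ref{lmClosure}(d),
\[
f(Q_i)\leq d(\Pi_i)\leq2w(\Pi_i,V\setminus(\Pi_i\cup Z_i))
\leq2w(\Pi_i,V\setminus T_{r-1})\,.
\]
The sum of the right-hand sides is at most $2d(T_{r-1})\leq4F$.
\end{proof}

\begin{lemma}
\label{lmHitting}
Let $Y\subseteq V\setminus\{t\}$ and $\delta>0$. There is a set $H\subseteq Y$,
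which is a union of $O((d(Y)/\delta)\log n)$ pieces, such that $\cl(H)$ meets
every piece $Q\subseteq Y$ with $f(Q)\geq\delta$.
\end{lemma}

\begin{proof}
Call such pieces \emph{heavy}. If there are none, we take $H=\emptyset$.
Otherwise $d(Y)\geq\delta$, and we let $r=\lceil8d(Y)/\delta\rceil$.

Let $\mathcal{Q}$ be any non-empty family of heavy pieces, and draw
$Q_0,\dots,Q_r$ from it independently and uniformly. Call an index $i$
\emph{free} if $Q_i$ is disjoint from $\cl\bigl(\bigcup_{j\neq i}Q_j\bigr)$. By
Lemma~\ref{lmClosure}(b), the pieces with free indices satisfy the hypothesis of
Lemma~\ref{lmIndependent}. Their union lies in $Y$, so at most
$4d(Y)/\delta\leq r/2$ indices are free. By symmetry, index $0$ is free with
probability less than $1/2$. Hence, for some choice of $Q_1,\dots,Q_r$, the
closure of their union meets more than half of the members of $\mathcal{Q}$.

We start with the family of all heavy pieces and apply this step repeatedly to
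the members that have not been met yet. As there are $n^{O(1)}$ pieces, none is
left after $O(\log n)$ steps. Let $H$ be the union of all the chosen pieces. The
claim follows from Lemma~\ref{lmClosure}(b).
\end{proof}

\subsection{The blocking theorem}

We now alternate between the two tools. Each round removes the heavy pieces,
splits what is left along a light cut, and keeps the better of the two parts.

\begin{theorem}
\label{thmBlocking}
Let $A,B\subseteq Y\subseteq V\setminus\{t\}$ and $p>0$. Suppose that
$d(Y)\leq3p$, and that $f(P)\geq p$ for every $A$--$B$ path $P$ in $Y$. Then
there is a set $H\subseteq Y$, which is a union of $O(\Lambda^4)$ pieces, such
that $\cl(H)$ meets every $A$--$B$ path in $Y$.
\end{theorem}

\begin{proof}
We may assume that there is an $A$--$B$ path in $Y$, and hence that
$p\leq d(Y)\leq W$. Let $R=2\Lambda$ and $J=48\alpha R$. For a set
$U\subseteq Y\setminus\cl(H)$, we write
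\[
o_H(U)=w\bigl(U,V\setminus(U\cup\cl(H))\bigr)\,.
\]
By Lemma~\ref{lmClosure}(d), we have $d(U)\leq2o_H(U)$.

We proceed in rounds $i=0,1,\dots$, with $i\leq R$. At the start of round $i$,
we have sets $H\subseteq Y$ and $A',B'\subseteq Y'\subseteq Y\setminus\cl(H)$
and a number $p'>0$ with the following properties.
\begin{enumerate}
\item[(i)] Every $A$--$B$ path in $Y$ that avoids $\cl(H)$ contains an
$A'$--$B'$ path in $Y'$.
\item[(ii)] Every $A'$--$B'$ path $P$ in $Y'$ satisfies $f(P)\geq p'$.
\item[(iii)] We have $o_H(Y')\leq3(1+1/R)^ip'$ and $p'\leq(2/3)^iW$.
\end{enumerate}
For $i=0$, we take $(H,Y',A',B',p')=(\emptyset,Y,A,B,p)$.

\medskip\noindent\emph{Removing heavy pieces.}
Let $o$ be the value of $o_H(Y')$ at the start of the round, and let
$\delta=p'/J$. As $i\leq R$, we have $d(Y')\leq2o\leq18p'=18J\delta$. We apply
Lemma~\ref{lmHitting} to $Y'$ and $\delta$, and add the resulting $O(J\log n)$
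pieces to $H$. From now on, $H$ denotes the enlarged set.

Let $U$ be the union of those components of $G[Y'\setminus\cl(H)]$ that meet
$A'$. Every piece $Q\subseteq U$ has $f(Q)<\delta$. An edge counted by $o_H(U)$
has one end in $Y'$ and the other outside $Y'\cup\cl(H)$, so $o_H(U)\leq o$.
Moreover, by~(i), every $A$--$B$ path in $Y$ that avoids $\cl(H)$ contains an
$A'$--$B'$ path in $U$.

If there is no $A'$--$B'$ path in $U$, we stop, and $H$ is as required. This
happens in round $R$ at the latest. Indeed, in that round $\delta\leq p'<1$,
whereas every vertex of $U$ would be a piece with $f$-value at least $1$; so $U$
is empty.

\medskip\noindent\emph{Finding a light cut.}
Suppose that we do not stop. For $v\in U$, let $\varphi(v)$ be the minimum of
$f(P)$ over all paths $P$ in $U$ from $A'$ to $v$. If $Q$ is a path in $U$ that
contains $u$ and $v$, then Lemma~\ref{lmClosure}(a) gives
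\begin{equation}
\label{eqPotential}
\varphi(v)\leq\varphi(u)+f(Q)\,.
\end{equation}
Therefore $\lfloor\varphi/\delta\rfloor$ is a grading of $U$. The vertices of
$A'\cap U$ have level $0$, since single vertices are pieces. By~(ii), the
vertices of $B'\cap U$ have $\varphi\geq p'$, and hence level at least $J$.

The masses of this grading add up to $d(U)\leq2o$. Among the $J/3$ integers $j$
with $J/3\leq j<2J/3$, there is thus one with $m_{j-1}+m_j+m_{j+1}\leq18o/J$.
Lemma~\ref{lmLight} gives a set $L$ with
$U_{\leq j}\subseteq L\subseteq U_{\leq j+1}$ and
$w(L,U\setminus L)\leq18\alpha o/J$. Hence
\begin{equation}
\label{eqSplit}
o_H(L)+o_H(U\setminus L)=o_H(U)+2w(L,U\setminus L)
\leq\left(1+\frac{3}{4R}\right)o\,.
\end{equation}

\medskip\noindent\emph{Choosing a side.}
We have two candidates for the next value of $(Y',A',B',p')$, namely
\[
\bigl(L,\ A'\cap U,\ U_j,\ p_1\bigr)\qquad\text{and}\qquad
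\bigl(U\setminus L,\ U_{j+2},\ B'\cap U,\ p_2\bigr)\,,
\]
where $p_1=j\delta$ and $p_2=(J-j-3)\delta$. Both $p_1$ and $p_2$ are positive
and at most $2p'/3$.

Levels change by at most one along an edge. Every $A'$--$B'$ path in $U$
therefore has an initial segment in $U_{\leq j}$ that ends in $U_j$, and a final
segment in $U_{\geq j+2}$ that starts in $U_{j+2}$. So both candidates
satisfy~(i). The first satisfies~(ii) by the definition of $\varphi$. The second
satisfies~(ii) by~\eqref{eqPotential}, because $\varphi<(j+3)\delta$ on
$U_{j+2}$ and $\varphi\geq J\delta$ on $B'\cap U$.

Finally, $p_1+p_2=(1-3/J)p'\geq(1-1/(16R))p'$. By~\eqref{eqSplit}, the smaller
of the ratios $o_H(L)/p_1$ and $o_H(U\setminus L)/p_2$ is at most
\[
\frac{1+3/(4R)}{1-1/(16R)}\cdot\frac{o}{p'}
\leq\left(1+\frac1R\right)\frac{o}{p'}\,.
\]
The corresponding candidate satisfies~(iii) for $i+1$, and we start the next
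round with it.

\medskip
There are at most $R+1$ rounds, so $H$ is a union of
$O(RJ\log n)=O(\Lambda^4)$ pieces.
\end{proof}

\section{Algorithms for the CPC problem}
\label{secAlgorithms}

In this section, we fix a closed optimal solution $X$ (see
Lemma~\ref{lmReformulation}) and a terminal $a\in S$. We divide $X$ into levels
in Section~\ref{ssecLevels} and construct separators between the levels in
Section~\ref{ssecSeparators}. These objects are needed only for the analysis.
The exact algorithm is given in Section~\ref{ssecShortestPath}.

\subsection{Levels of an optimal solution}
\label{ssecLevels}

\begin{definition}
The \emph{depth} $h(v)$ of $v\in X$ is the least $j$ for which there are
vertices $a=v_0,v_1,\dots,v_j=v$ such that any two consecutive ones lie on a
common piece contained in $X$.

For $u,v\in X$, let $\mu(u,v)$ be the largest $j$ such that $u$ and $v$ are
joined by a path in $X$ whose vertices all have depth at least $j$. For
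$s\in S$, we define
\[
\ell_s(v)=\mu(s,v)\qquad\text{and}\qquad\ell(v)=\max_{s\in S}\ell_s(v)\,.
\]
An integer is \emph{critical} if it equals $\mu(s,s')$ for some $s,s'\in S$,
possibly with $s=s'$.
\end{definition}

Depths are finite because $X$ is connected, and $h$ is a grading of $X$. The
function $\mu$ is symmetric, it satisfies $\mu(u,v)\leq h(v)=\mu(v,v)$, and for
all $u,v,x\in X$ we have
\begin{equation}
\label{eqUltrametric}
\mu(u,v)\geq\min\{\mu(u,x),\mu(x,v)\}\,.
\end{equation}
Note that $0=\mu(a,a)$ is critical.

\begin{lemma}
\label{lmLevels}
Let $s\in S$.
\begin{enumerate}
\item[(a)] The function $\ell_s$ is a grading of $X$. For $1\leq j\leq h(s)$,
the sets $\{v\in X\mid\ell_s(v)<j\}$ and $\{v\in X\mid\ell_s(v)\geq j\}$ are
non-empty and connected.
\item[(b)] There are vertices $a=v^s_0,\dots,v^s_{h(s)}=s$ and pieces
$Q^s_1,\dots,Q^s_{h(s)}\subseteq X$ such that $Q^s_j$ contains $v^s_{j-1}$ and
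$v^s_j$, and every $u\in Q^s_j$ satisfies $j-1\leq\ell_s(u)\leq\ell(u)\leq j$.
\item[(c)] There are fewer than $2k$ critical integers.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $u$ and $v$ lie on a piece $Q\subseteq X$. All vertices of $Q$ have
depth at least $h(u)-1\geq\ell_s(u)-1$, so $\ell_s(v)\geq\ell_s(u)-1$
by~\eqref{eqUltrametric}. Thus $\ell_s$ is a grading.

Let $D$ be the set of vertices of depth less than $j$. It contains $a$ and is
connected, because a vertex of depth $i\geq1$ is joined to one of depth $i-1$ by
a piece whose vertices have depth at most $i$. The second set in the statement
is the component of $G[X\setminus D]$ that contains $s$. The first set consists
of $D$ and the other components of $G[X\setminus D]$, each of which has a
neighbour in $D$.

(b) Take a sequence of vertices and pieces that attains $h(s)$. Then
$h(v^s_j)=j$, so every vertex of $Q^s_j$ has depth $j-1$ or $j$. This gives
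$\ell(u)\leq j$ for $u\in Q^s_j$. The set $Q^s_j\cup\dots\cup Q^s_{h(s)}$ is
connected, contains $s$, and has only vertices of depth at least $j-1$. This
gives $\ell_s(u)\geq j-1$.

(c) For each $j\geq0$, consider the components of the subgraph induced by the
vertices of depth at least $j$, and take their non-empty intersections with $S$.
Over all $j$, these sets form a laminar family, which has at most $2k-1$
members. If $j=\mu(s,s')$, then the member that contains $s$ and $s'$ at stage
$j$ does not occur at any later stage. So each critical integer is the last
stage of some member.
\end{proof}

The levels already give the polynomial-time approximation.

\begin{proof}[Proof of Theorem~\ref{thmApprox}]
Join two vertices by an auxiliary edge if they lie on a common piece, and let
its length be the minimum of $f(Q)$ over all such pieces $Q$. For every
$s\in S\setminus\{a\}$, compute a shortest auxiliary path from $a$ to $s$. Let
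$P$ be the union of the pieces used by these paths, and output $\cl(P)$. By
Lemmas~\ref{lmClosure}(a) and~\ref{lmReformulation}, it suffices to show that
$\sum_jf(Q^s_j)\leq(6\alpha+4)\,d(X)$ for each $s$.

We grade $X$ by $\ell_s$. For each integer $j$, let $L_j$ be the set from
Lemma~\ref{lmLight}, and let $\kappa_j=w(L_j,X\setminus L_j)$. Then
$\sum_j\kappa_j\leq3\alpha\,d(X)$. By Lemma~\ref{lmLevels}(b), the piece $Q^s_j$
is contained in $L_j\setminus L_{j-3}$, and this set lies within levels
$j-2,\dots,j+1$. Therefore
\[
f(Q^s_j)\leq d(L_j\setminus L_{j-3})
\leq m_{j-2}+m_{j-1}+m_j+m_{j+1}+\kappa_j+\kappa_{j-3}\,.
\]
Summing over $j$ gives the bound.
\end{proof}

\subsection{Separators}
\label{ssecSeparators}

Let $\rho=6\alpha\Lambda+2$. We call an integer $c\geq0$ \emph{regular} if no
critical integer lies in $[c-\rho,c+\rho]$. Every regular $c$ exceeds $\rho$,
since $0$ is critical.

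\begin{lemma}
\label{lmSeparator}
For every regular $c$, there is a set $H_c\subseteq X$, which is a union of
$O(k\Lambda^4)$ pieces, with the following properties.
\begin{enumerate}
\item[(a)] Every $v\in H_c$ satisfies $c-\rho\leq\ell(v)\leq c+\rho$.
\item[(b)] Every path in $X$ from a vertex with $\ell<c-\rho$ to a vertex with
$\ell>c+\rho$ meets $\cl(H_c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A path as in~(b) leads from a vertex with $\ell_s<c-\rho$ to a vertex with
$\ell_s>c+\rho$ for some $s\in S$, and then $h(s)>c+\rho$. We fix such a
terminal $s$ and block all these paths with $O(\Lambda^4)$ pieces that
satisfy~(a). The set $H_c$ is then obtained by taking the union over~$s$.

We grade $X$ by $\ell_s$. For $0\leq j\leq h(s)-2$, let $L_j$ be the set from
Lemma~\ref{lmLight}, and let $\kappa_j=w(L_j,X\setminus L_j)\geq1$. It is a
minimum cut of $G[X]$ between the sets $X_{\leq j}$ and $X_{\geq j+2}$, which
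are connected by Lemma~\ref{lmLevels}(a). Both $L_j$ and $X\setminus L_j$ are
therefore connected: a component of one side that avoids these two sets could be
moved to the other side, and this would decrease the cut.

\medskip\noindent\emph{A region with light ends.}
Let $M_r=\sum_{|j-c|\leq r}m_j$. We have $\alpha M_1\geq\kappa_c\geq1$, so the
integer $M_1$ is at least $1$. There is an $r$ with $1\leq r\leq\rho-4$ such
that
\begin{equation}
\label{eqGrowth}
M_{r+3}\leq\left(1+\frac1{2\alpha}\right)M_r\,.
\end{equation}
Otherwise, we would have
$M_{1+6\alpha\Lambda}>(1+1/(2\alpha))^{2\alpha\Lambda}\geq2^\Lambda>W$, which is
impossible. Let
\[
L=L_{c-r-2}\,,\qquad L'=L_{c+r+2}\,,\qquad Y=L'\setminus L\,.
\]
The set $Y$ contains levels $c-r,\dots,c+r$ and lies within levels
$c-r-1,\dots,c+r+3$. In particular, $\beta=w(Y,V\setminus X)\geq M_r\geq1$. By
Lemma~\ref{lmLight} and~\eqref{eqGrowth}, the sum
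$\kappa=\kappa_{c-r-2}+\kappa_{c+r+2}$ satisfies
\begin{equation}
\kappa\leq\alpha\,(M_{r+3}-M_r)\leq\beta/2\,.
\end{equation}
Hence $d(Y)\leq\beta+\kappa\leq3\beta/2$.

\medskip\noindent\emph{Paths across the region.}
Let $A$ and $B$ be the sets of vertices of $Y$ that have a neighbour in $L$ and
in $X\setminus L'$, respectively. The level $\ell_s(s')$ of any terminal $s'$ is
critical, so $Y$ contains no terminal. For every $A$--$B$ path $P$ in $Y$, the
set $L\cup P\cup(X\setminus L')$ is therefore connected and contains $S$. By
Lemmas~\ref{lmReformulation} and~\ref{lmClosure}(a),
\[
d(X)=\opt\leq d(L)+f(P)+d(X\setminus L')=f(P)+d(X)-\beta+\kappa\,.
\]
Thus $f(P)\geq\beta/2$. Theorem~\ref{thmBlocking} applies with $p=\beta/2$, and
gives a union $H\subseteq Y$ of $O(\Lambda^4)$ pieces whose closure meets every
$A$--$B$ path in $Y$.

The vertices with $\ell_s<c-\rho$ lie in $L$, and those with $\ell_s>c+\rho$ lie
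in $X\setminus L'$. No edge joins these two sets, so every path in $X$ from $L$
to $X\setminus L'$ contains an $A$--$B$ path in $Y$. Hence it meets $\cl(H)$.

\medskip\noindent\emph{The levels of $H$.}
Let $v\in H$. Then $c-\rho\leq\ell_s(v)\leq c+\rho$, and in particular
$\ell(v)\geq c-\rho$. Suppose that $\mu(s',v)>c+\rho$ for some $s'\in S$.
By~\eqref{eqUltrametric}, we have $\mu(s,s')\geq c-\rho$. As $c$ is regular, it
follows that $\mu(s,s')>c+\rho$. A second application of~\eqref{eqUltrametric}
gives $\ell_s(v)>c+\rho$, a contradiction. Hence $\ell(v)\leq c+\rho$.
\end{proof}

\subsection{Reduction to a shortest path problem}
\label{ssecShortestPath}

We define a directed graph whose walks describe solutions. It depends only on
the instance and on an integer $q\geq k$.

\begin{definition}
A \emph{bag} is a set that contains $S$ and is a union of at most $q$ pieces. A
\emph{state} is a pair $(K,\mathbf{x})$, where $K$ is a bag and
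$\mathbf{x}=(x_s)_{s\in S}$ is a tuple of vertices of $K$. The \emph{initial}
state has $K=S$ and $x_s=a$ for all $s$. A state is \emph{final} if $x_s=s$ for
all $s$.

There is an arc from $(K,\mathbf{x})$ to $(K',\mathbf{x}')$ if, for every
$s\in S$, some path in $K'$ joins $x_s$ to $x'_s$. The length of this arc is
$f(K\cup K')-f(K)$.
\end{definition}

All lengths are non-negative. We call a walk from the initial state to a final
state \emph{complete}, and define its \emph{cost} as its length plus $f(S)$. If
$K_0=S,K_1,\dots,K_r$ are the bags of a walk, we write
$K_{\leq i}=K_0\cup\dots\cup K_i$.

\begin{lemma}
\label{lmSound}
From a complete walk, we can compute in polynomial time a solution whose value
is at most the cost of the walk.
\end{lemma}

\begin{proof}
By Lemma~\ref{lmClosure}(a), for each $i$ we have
\begin{equation}
\label{eqIncrement}
f(K_{\leq i+1})-f(K_{\leq i})\leq f(K_i\cup K_{i+1})-f(K_i)\,.
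\end{equation}
Summing over $i$ shows that $f(K_{\leq r})$ is at most the cost. The component
$P$ of $G[K_{\leq r}]$ that contains $a$ contains all the terminals. By
Lemma~\ref{lmReformulation}, $\cl(P)$ is a solution of value
$f(P)\leq f(K_{\leq r})$.
\end{proof}

\begin{lemma}
\label{lmComplete}
If $q\geq C\cdot(k\Lambda^4+k^2\Lambda^2)$ for a suitable absolute constant $C$,
then some complete walk has cost at most $\opt$.
\end{lemma}

\begin{proof}
Let $c_0=0$, and let $c_{i+1}$ be the least regular integer greater than
$c_i+2\rho$. By Lemma~\ref{lmLevels}(c), among any $2k(2\rho+1)$ consecutive
non-negative integers there is a regular one. Hence $c_{i+1}-c_i=O(k\rho)$.
Choose $r\geq1$ such that $c_r\geq h(s)$ for all $s\in S$.

For $i\geq1$, let $B_i$ be the union of the pieces $Q^s_j$ from
Lemma~\ref{lmLevels}(b) over all $s\in S$ and all $j\leq h(s)$ with
$c_{i-1}<j\leq c_i$. Every $v\in B_i$ satisfies $c_{i-1}\leq\ell(v)\leq c_i$.
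With $H_c$ as in Lemma~\ref{lmSeparator}, we define $K_0=S$ and
\[
K_i=S\cup H_{c_i}\cup B_i\cup B_{i+1}\qquad(1\leq i\leq r)\,.
\]
Each $K_i$ is a subset of $X$ and a union of
$O(k\Lambda^4+k^2\rho)=O(k\Lambda^4+k^2\Lambda^2)$ pieces, so it is a bag.

Let $x^i_s=v^s_{\min\{c_i,h(s)\}}$, which is a vertex of $K_i$. The vertices
$x^i_s$ and $x^{i+1}_s$ are joined by a path in
$S\cup B_{i+1}\subseteq K_{i+1}$. The states $(K_i,\mathbf{x}^i)$ for
$0\leq i\leq r$ thus form a complete walk.

We claim that~\eqref{eqIncrement} is an equality for every $i<r$. This is clear
for $i=0$, so let $i\geq1$. A vertex of $K_{\leq i-1}\setminus K_i$ lies in
$B_{i'}$ or $H_{c_{i'}}$ for some $i'\leq i-1$, and hence has
\[
\ell\leq c_{i-1}+\rho<c_i-\rho\,.
\]
A vertex of $K_{i+1}\setminus K_i$ lies in $B_{i+2}$ or $H_{c_{i+1}}$, and hence
has
\[
\ell\geq c_{i+1}-\rho>c_i+\rho\,.
\]
Consequently, every path in $X$ from $K_{\leq i-1}$ to $K_{i+1}$ either has an
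end in $K_i$ or, by Lemma~\ref{lmSeparator}(b), meets $\cl(H_{c_i})$. In both
cases it meets $\cl(K_i)$. The claim now follows from Lemma~\ref{lmAdditive}.

The cost of the walk therefore equals $f(K_{\leq r})$, which is at most
$d(X)=\opt$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmExact}]
Let $q=O(k\Lambda^4+k^2\Lambda^2)$ be as in Lemma~\ref{lmComplete}. There are
$n^{O(1)}$ pieces, and so there are $n^{O(q)}$ states. For each pair of states,
we can test adjacency and compute the length of the arc in time polynomial in
$n$ and $\Lambda$. We find a complete walk of minimum cost by a shortest path
computation. Its cost is at most $\opt$ by Lemma~\ref{lmComplete}, and
Lemma~\ref{lmSound} turns it into an optimal solution.
\end{proof}

\section{Conclusions}

We have shown that connectivity-preserving minimum cuts with a fixed number of
terminals can be computed in quasi-polynomial time for polynomially bounded
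weights, and approximated arbitrarily well in quasi-polynomial time for all
weights. The main remaining question is whether polynomial time is enough, even
for $k=2$ and unit weights. Our bags have polylogarithmic size because of the
congestion $\alpha$, the sampling in Lemma~\ref{lmHitting}, and the number of
rounds in Theorem~\ref{thmBlocking}. Our results also leave open whether the
problem is weakly NP-hard when the weights are written in binary.

Another direction is to impose connectivity on both sides of the cut. This
includes the \emph{Network Diversion} problem~\cite{CWN13,BDFGK24} in undirected
graphs. There, taking a closure on one side may disconnect the other, so
Lemma~\ref{lmReformulation} is no longer available.

\begin{thebibliography}{10}

\bibitem{ACFKR04}
Yossi Azar, Edith Cohen, Amos Fiat, Haim Kaplan, and Harald R\"acke.
\newblock Optimal oblivious routing in polynomial time.
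\newblock {\em Journal of Computer and System Sciences}, 69(3):383--394, 2004.

\bibitem{BDFGK24}
Matthias Bentert, P{\aa}l~Gr{\o}n{\aa}s Drange, Fedor~V. Fomin, Petr~A.
Golovach, and Tuukka Korhonen.
\newblock Two-sets cut-uncut on planar graphs.
\newblock In {\em Proceedings of the 51st International Colloquium on Automata,
Languages, and Programming (ICALP'24)}, 2024.

\bibitem{BFHS24}
Matthias Bentert, Fedor~V. Fomin, Fanny Hauser, and Saket Saurabh.
\newblock The parameterized complexity landscape of two-sets cut-uncut.
\newblock In {\em Proceedings of the 19th International Symposium on
Parameterized and Exact Computation (IPEC'24)}, 2024.

\bibitem{CC22}
Karthekeyan Chandrasekaran and Chandra Chekuri.
\newblock Hypergraph $k$-cut for fixed $k$ in deterministic polynomial time.
\newblock {\em Mathematics of Operations Research}, 47(4), 2022.

\bibitem{CD00}
Victor Chepoi and Feodor Dragan.
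\newblock A note on distance approximating trees in graphs.
\newblock {\em European Journal of Combinatorics}, 21(6):761--766, 2000.

\bibitem{CCHPP16}
Rajesh Chitnis, Marek Cygan, MohammadTaghi Hajiaghayi, Marcin Pilipczuk, and
Micha{\l} Pilipczuk.
\newblock Designing {FPT} algorithms for cut problems using randomized
contractions.
\newblock {\em SIAM Journal on Computing}, 45(4):1171--1229, 2016.

\bibitem{Clarkson95}
Kenneth~L. Clarkson.
\newblock {L}as {V}egas algorithms for linear and integer programming when the
dimension is small.
\newblock {\em Journal of the ACM}, 42(2):488--499, 1995.

\bibitem{CWN13}
Christopher~A. Cullenbine, R.~Kevin Wood, and Alexandra~M. Newman.
\newblock Theoretical and computational advances for network diversion.
\newblock {\em Networks}, 62(3):225--242, 2013.

\bibitem{Duan26a}
Qi Duan.
\newblock A polynomial-time $O(\sqrt n)$-approximation for undirected
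three-terminal reachability-preserving minimum edge cut.
\newblock June 2026. arXiv:2606.11483.

\bibitem{Duan26b}
Qi Duan.
\newblock Directed reachability-preserving minimum edge cut: Approximation and
planar hardness.
\newblock June 2026. arXiv:2606.18225.

\bibitem{DX14}
Qi Duan and Jinhui Xu.
\newblock On the connectivity preserving minimum cut problem.
\newblock {\em Journal of Computer and System Sciences}, 80(4):837--848, 2014.

\bibitem{FUZ18}
Peter Fulla, Hannes Uppman, and Stanislav \v{Z}ivn\'y.
\newblock The complexity of {B}oolean surjective general-valued {CSP}s.
\newblock {\em ACM Transactions on Computation Theory}, 11(1), 2018.
arXiv:1702.04679.

\bibitem{GH94}
Olivier Goldschmidt and Dorit~S. Hochbaum.
\newblock A polynomial algorithm for the $k$-cut problem for fixed $k$.
\newblock {\em Mathematics of Operations Research}, 19(1):24--37, 1994.

\bibitem{LR99}
Tom Leighton and Satish Rao.
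\newblock Multicommodity max-flow min-cut theorems and their use in designing
approximation algorithms.
\newblock {\em Journal of the ACM}, 46(6):787--832, 1999.

\bibitem{Raecke08}
Harald R\"acke.
\newblock Optimal hierarchical decompositions for congestion minimization in
networks.
\newblock In {\em Proceedings of the 40th Annual ACM Symposium on Theory of
Computing (STOC'08)}, pages 255--264. ACM, 2008.

\end{thebibliography}
\end{document}
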